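\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,natbib}
\usepackage{amsmath,amsthm,amssymb,algorithm,algpseudocode}
\algnotext{EndFor}
\algnotext{EndIf}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Why Do Envy-Free Allocations Exist? A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the division of $m$ indivisible items among $n$ agents whose additive utilities are drawn independently at random. Manurangsi and Suksompong proved that if $m=rn$ for an integer $r\geq 2$, then with high probability an envy-free allocation exists and can be found in polynomial time. Their proof treats $r=2$, moderate $r$, and large $r$ separately, and relies on an earlier theorem for the last range. We give a short proof that handles all $r\geq2$ by one argument and uses only Hall's theorem, union bounds, and Markov's inequality. It also shows that, for every $r$, the allocation can be taken to be balanced and the failure probability is smaller than any inverse polynomial in $n$.
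\end{abstract}

\section{Introduction}

When goods are shared out, a natural goal is that nobody should prefer someone else's share to her own. An allocation with this property is called \emph{envy-free} \citep{Foley67}. If the goods are indivisible, the goal may be out of reach, so one asks how often it can be met when utilities are random.

\citet{DickersonGoKa14} showed that $m=\Omega(n\log n)$ items are likely to suffice for $n$ agents. \citet{ManurangsiSu19} then found that, for smaller $m$, the answer depends on divisibility. Their main existence theorem says that an envy-free allocation is likely to exist whenever $m=rn$ for an integer $r\geq 2$. To prove it, they join each agent to the items that she values highly, repeatedly remove edges until no candidate bundle can be envied, and look for a matching that gives every agent $r$ items. The removed edges are controlled by counting complete bipartite subgraphs when $3\leq r\leq e^{n^{0.1}}$, and by a list of five small graphs when $r=2$. The matching comes from a Chernoff bound and a resilience lemma for unbalanced bipartite graphs. Larger $r$ is left to the theorem of Dickerson et al., which uses a different algorithm.

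In this paper, we prove the same theorem with no case distinction (Theorem~\ref{thm:existence}). We cut the items into $r$ blocks of size $n$, arrange the blocks in a cycle, and give every agent one item from each block. Two observations drive the proof. First, it is enough to control \emph{two consecutive items} of a bundle at a time, since summing around the cycle then controls the whole bundle. Thus 4-cycles are the only obstruction, whatever the value of $r$. Second, the summation leaves a margin proportional to $r$, so a small fraction of the blocks may be allocated arbitrarily. Markov's inequality can therefore replace a union bound over the blocks, and large $r$ needs no separate treatment. All that remains is one estimate for a graph on $3n$ vertices, in which $r$ does not appear.

To cover both sides of the divisibility phenomenon, we also include a short proof of the accompanying non-existence theorem (Theorem~\ref{thm:non-existence}). There the idea is the original one, and only the counting is simplified.

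\subsection{Related Work}

The closest work is that of \citet{ManurangsiSu19}, and we keep their plan of pruning a threshold graph and then finding a matching. Blocks of size $n$ appear in their warm-up for constant $r\geq3$. Their analysis of $r=2$ uses the fact that two intersecting 4-cycles have more edges than vertices, and Lemma~\ref{lem:cycles} iterates this fact. Lemma~\ref{lem:matching} is a weak form of the \emph{local resilience} of perfect matchings \citep{SudakovVu08}, which we prove by the classical method of counting violations of Hall's condition \citep{ErdosRe64}. What is new here is the pruning rule on consecutive blocks, together with the averaging argument that tolerates failed blocks (Lemma~\ref{lem:envy}).

The later existence results that we know of do not reach $m=2n$. For bounded densities, \citet{ManurangsiSu21} showed that the round-robin algorithm is likely to be envy-free when $m=\Omega(n\log n/\log\log n)$. \citet{KaleKuGa25} dispensed with edge removal and allowed item-dependent distributions with bounded densities, for multiples $m$ of $n$ with $m\geq5n$. \citet{BenadeHaPsVe23} and \citet{Manurangsi26} treated non-additive utilities, for $m$ growing faster than $n^2$ and $n^{360}$, respectively.

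\section{Preliminaries}

Let $N=[n]$ be the set of agents and $M=[m]$ the set of items, where $[k]=\{1,\dots,k\}$. The utilities $u_i(j)$, for $i\in N$ and $j\in M$, are independent samples from a fixed distribution $\mathcal U$ on $[0,1]$. For $M'\subseteq M$, we put $u_i(M')=\sum_{j\in M'}u_i(j)$. An \emph{allocation} is a partition $(M_1,\dots,M_n)$ of $M$ into bundles. It is \emph{envy-free} if $u_i(M_i)\geq u_i(M_{i'})$ for all $i,i'\in N$, and \emph{balanced} if all bundles have the same size. Our assumptions on $\mathcal U$ are exactly those of \citet{ManurangsiSu19}.

\begin{definition}
\label{def:poly}
We call $\mathcal U$ \emph{polynomially bounded at 1} if there are constants $\underline\theta,\overline\theta,q>0$ with
\[
\underline\theta\,\alpha^q\;\leq\;\Pr_{u\sim\mathcal U}[u>1-\alpha]\;\leq\;\overline\theta\,\alpha^q
\qquad\text{for all }\alpha\in(0,1].
\]
When only the left inequality is assumed, we call $\mathcal U$ \emph{$(\underline\theta,q)$-polynomially bounded below at 1}.
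\end{definition}

``With high probability'' means with probability tending to 1 as $n\to\infty$. We take $n$ to be large throughout, and logarithms are natural. The constants hidden in asymptotic notation never depend on $m$ or $r$.

We use Hall's theorem in the following form.

\begin{proposition}[\citealp{Hall35}]
\label{prop:hall}
If a bipartite graph with $n$ vertices on each side has no perfect matching, then there are nonempty vertex sets $S$ and $T$ on opposite sides, with $|S|+|T|=n+1$, that are joined by no edge.
\end{proposition}

Indeed, the usual form gives a set $S$ with fewer than $|S|$ neighbors, and we let $T$ consist of $n+1-|S|$ of its non-neighbors on the other side.

\section{Existence}

\begin{theorem}
\label{thm:existence}
Suppose that $\mathcal U$ is polynomially bounded at 1 and that $m=rn$, where the integer $r\geq2$ may depend arbitrarily on $n$. There is a polynomial-time algorithm that returns a balanced allocation which is envy-free with probability $1-O(n^{-K})$, for every constant $K>0$. In particular, an envy-free allocation exists with high probability.
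\end{theorem}

\subsection{The Algorithm}

Let $d_i(j):=1-u_i(j)\in[0,1]$ be the \emph{shortfall} of item $j$ for agent $i$, and extend $d_i$ additively to bundles. A balanced allocation is envy-free exactly when $d_i(M_i)\leq d_i(M_{i'})$ for all $i,i'$.

Set $\eta:=n^{-4/(5q)}\leq1$.\footnote{Rounding $\eta$ down to a power of two affects only the constants in \eqref{eq:prob}, so exact real arithmetic is not needed.} Say that agent $i$ \emph{likes} item $j$ if $d_i(j)<\eta$, and \emph{loves} it if $d_i(j)<\eta/4$. By Definition~\ref{def:poly},
\begin{equation}
\label{eq:prob}
\Pr[i\text{ likes }j]\leq\overline\theta\,n^{-4/5}
\qquad\text{and}\qquad
\Pr[i\text{ loves }j]\geq p:=4^{-q}\,\underline\theta\,n^{-4/5}.
\end{equation}
Fix in advance a partition of $M$ into \emph{blocks} $B_1,\dots,B_r$ of size $n$, and let $B_{r+1}:=B_1$. Algorithm~\ref{alg} hands out the blocks one at a time.

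\begin{algorithm}[h]
\caption{Algorithm for all $r\geq2$}
\label{alg}
\begin{algorithmic}[1]
\For{$t=1,\dots,r$}
\State Let $G_t$ be the bipartite graph joining each agent to the items of $B_t\cup B_{t+1}$ that she likes.
\State Let $L_t$ be the bipartite graph joining each agent to the items of $B_t$ that she loves.
\State Obtain $H_t$ from $L_t$ by removing every edge that lies on a 4-cycle of $G_t$.
\If{$H_t$ has a perfect matching between $N$ and $B_t$}
\State Allocate $B_t$ according to this matching.
\Else
\State Say that $B_t$ \emph{fails}, and give each agent one item of $B_t$ arbitrarily.
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

Listing 4-cycles and finding bipartite matchings take polynomial time, and the output is always balanced. The following deterministic lemma is the heart of the proof.

\begin{lemma}
\label{lem:envy}
If the number $f$ of failed blocks is at most $r\eta/8$, then the output is envy-free.
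\end{lemma}

\begin{proof}
Fix distinct agents $i$ and $i'$. Agent $i$ loves each item that she receives from a block that does not fail, so
\[
d_i(M_i)\leq r\eta/4+f.
\]
Let $j_t$ be the item that $i'$ receives from $B_t$, with $j_{r+1}=j_1$. For all but at most $2f$ indices $t\in[r]$, neither $B_t$ nor $B_{t+1}$ fails. For such a $t$, agent $i'$ likes both $j_t$ and $j_{t+1}$, and these items are distinct because $r\geq2$. If $i$ also liked both, the edge $(i',j_t)$ of $H_t$ would lie on the 4-cycle $i',j_t,i,j_{t+1}$ of $G_t$, which is impossible. Hence $d_i(j_t)+d_i(j_{t+1})\geq\eta$. Summing around the cycle gives
\[
d_i(M_{i'})=\frac12\sum_{t=1}^r\bigl(d_i(j_t)+d_i(j_{t+1})\bigr)\geq\frac{(r-2f)\eta}{2}\geq \frac{r\eta}{2}-f.
\]
Since $f\leq r\eta/8$, the last quantity is at least $r\eta/4+f\geq d_i(M_i)$.
\end{proof}

It remains to show that a given block rarely fails. In the next two subsections, we fix $t\in[r]$ and a constant integer $k\geq1$. Hidden constants may depend on $k$, which plays no role in the algorithm.

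\subsection{Few Edges Are Removed}

\begin{lemma}
\label{lem:cycles}
With probability $1-O(n^{1-k/5})$, at most $2k$ of the edges at each vertex of $G_t$ lie on 4-cycles of $G_t$.
\end{lemma}

\begin{proof}
Suppose that a vertex $v$ has more than $2k$ such edges. Starting from $v$ alone, build a subgraph in $k$ steps: in each step, choose one of these edges that has not yet been added, and add a 4-cycle containing it. A choice is always available, because a cycle has only two edges at $v$.

Each step adds at most three vertices, and it adds more edges than vertices. To see the latter, walk around the cycle from $v$, beginning with the chosen edge. That edge is new, and so is the edge by which we leave each new vertex. The final subgraph therefore has some number $w\leq3k+1$ of vertices and at least $w+k-1$ edges.

Since $G_t$ has $3n$ vertices, there are $O(n^w)$ ways to choose $w$ vertices and $w+k-1$ potential edges among them. By \eqref{eq:prob} and independence, the probability that $G_t$ contains such a subgraph is at most
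\[
\sum_{w\leq3k+1}O\bigl(n^{w}\cdot n^{-4(w+k-1)/5}\bigr)
=\sum_{w\leq3k+1}O\bigl(n^{(w+4-4k)/5}\bigr)=O(n^{1-k/5}).\qedhere
\]
\end{proof}

\subsection{A Perfect Matching Survives}

\begin{lemma}
\label{lem:matching}
With probability $1-\exp(-\Omega(n^{1/5}))$, every graph obtained from $L_t$ by removing at most $2k$ edges at each vertex has a perfect matching.
\end{lemma}

\begin{proof}
Suppose that one of these graphs has no perfect matching. Take $S$ and $T$ from Proposition~\ref{prop:hall}, named so that $s:=|S|\leq|T|$. Then $|T|>n/2$, and in $L_t$ every vertex of $S$ has at most $2k$ neighbors in $T$.

We bound the probability of this last event for fixed $S$ and $T$. The neighbors in $T$ of a given vertex must all lie in one of the at most $n^{2k}$ subsets of $T$ of size $2k$. By \eqref{eq:prob}, this has probability at most
\[
\beta:=n^{2k}(1-p)^{n/2-2k}=\exp(-\Omega(n^{1/5})),
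\]
independently for the $s$ vertices of $S$. For each $s$, there are at most $2\binom ns\binom n{s-1}\leq2n^{2s}$ choices of $S$ and $T$. The total probability is thus at most $2\sum_{s\geq1}(n^2\beta)^s=\exp(-\Omega(n^{1/5}))$.
\end{proof}

\subsection{Completing the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Fix an integer $k\geq5K+5+4/q$. If the events in Lemmas~\ref{lem:cycles} and~\ref{lem:matching} both occur, then $H_t$ has a perfect matching. Hence each block fails with probability $O(n^{1-k/5})$, and $\mathbb E[f]=O(rn^{1-k/5})$. By Markov's inequality,
\[
\Pr[f>r\eta/8]\leq\frac{8\,\mathbb E[f]}{r\eta}=O\bigl(n^{1-k/5+4/(5q)}\bigr)=O(n^{-K}).
\]
Lemma~\ref{lem:envy} now gives the theorem.
\end{proof}

\section{Non-Existence}

The companion theorem of \citet{ManurangsiSu19} applies when $m$ is far from every multiple of $n$. We follow their first moment argument, but count all the opportunities for envy in one step.

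\begin{theorem}
\label{thm:non-existence}
Let $\theta>0$, $\epsilon\in(0,1)$, and $q\geq1$, and put $c:=\epsilon/(8q)$. Suppose that $\mathcal U$ is $(\theta,q)$-polynomially bounded below at 1, and that $m=rn+\ell$ for integers $1\leq r\leq c\log n/\log\log n$ and $n^\epsilon\leq\ell\leq n-n^\epsilon$. Then, with high probability, no allocation is envy-free.
\end{theorem}

\begin{proof}
Fix an allocation, and call an agent \emph{poor} if she has at most $r$ items. There are at least $n-\frac{m}{r+1}=\frac{n-\ell}{r+1}$ poor agents. From each bundle, of size $z$ say, cut out $\lfloor\frac{z}{r+1}\rfloor\geq\frac{z-r}{r+1}$ disjoint sets of $r+1$ items. This yields at least $\frac{\ell}{r+1}$ disjoint sets in total.

A poor agent envies the owner of such a set if she values each of its items above $\frac r{r+1}$. This has probability at least $\gamma:=(\theta(r+1)^{-q})^{r+1}$, independently over all pairs of a poor agent and a set. For large $n$, we have $r+1\leq2c\log n/\log\log n\leq\log n$ and $1/\theta\leq\log n$. Consequently,
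\[
\log(1/\gamma)\leq(r+1)(q+1)\log\log n\leq4cq\log n=(\epsilon/2)\log n.
\]
As $\ell(n-\ell)\geq n^{1+\epsilon}/2$, the allocation is envy-free with probability at most
\[
\exp\left(-\frac{\gamma\,\ell(n-\ell)}{(r+1)^2}\right)\leq\exp\left(-\frac{n^{1+\epsilon/2}}{2\log^2n}\right).
\]
There are only $n^m\leq\exp(n\log^2n)$ allocations, so a union bound finishes the proof.
\end{proof}

\section{Discussion}

The proof of Theorem~\ref{thm:existence} shows what each hypothesis is for. Divisibility lets us cut the items into blocks and compare bundles by their shortfalls. The condition $r\geq2$ is used only to make consecutive items of a bundle distinct. The distribution enters only through independence and the two bounds in \eqref{eq:prob}.

In particular, the same proof applies if every utility $u_i(j)$ has its own distribution, provided that all of them satisfy Definition~\ref{def:poly} with common parameters. For item-dependent densities that are uniformly bounded above and away from zero on $[0,1]$, this lowers the requirement $m\geq5n$ of \citet{KaleKuGa25} to $m\geq2n$.

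\end{document}
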